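\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cqq}{C_{qq}^{(1)}}
\newcommand{\mjj}{m_{jj}}
\newcommand{\eps}{\epsilon}
\newcommand{\ymax}{|y|_{\rm max}}
\numberwithin{equation}{section}

\title{Luminosity Alone Cannot Make Dijets at Tevatron\\
Constrain SMEFT Four-Quark Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keilmann and Shepherd found by simulation, for one benchmark operator and up
to $10\,{\rm fb}^{-1}$, that Tevatron dijets are insensitive to four-quark
contact interactions once the SMEFT truncation error is included. We prove
stronger statements analytically, at leading order in QCD. With that treatment
of truncation, a signal region with fractional error $\eps$ has significance at
most $\sqrt{2\rho^2/\eps}$, for any luminosity and cutoff. Given simple
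inequalities among the parton densities, $\rho^2\le1/30$ for the benchmark and
$\rho^2\le0.242$ for every combination of all ten operators. Both constants are
optimal, the second to the digits shown. With the D0 systematic errors, no bin
reaches $2\sigma$ anywhere in the ten-dimensional space. We then dispense with
the error model. For any combination of nine of the ten operators we construct,
in closed form, a convergent tower of higher-dimensional operators which cancels
every term in the dijet rate beyond the linear one. It follows that all four
directions which are flat at order $\Lambda^{-2}$ extend to exactly flat
directions at all orders in $1/\Lambda$, at any hadron collider.
\end{abstract}

\section{Introduction}

Particles too heavy to be produced at a collider can still change the way known
particles scatter. The Standard Model Effective Field Theory (SMEFT) organizes
these changes as a series in $E/\Lambda$, where $\Lambda$ is the scale of new
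physics, without commitment to a particular model \cite{Warsaw,BT}. A limit on a
dimension-six coefficient is only as reliable as our control over the rest of
that series. This matters most in the high-energy tails of distributions, where
the signal and the omitted terms both grow.

Dijet production is the classic probe of four-quark interactions
\cite{ELP,D0chi,DPS}. Alte, K\"onig and Shepherd \cite{AKS} proposed to keep only
the $\Lambda^{-2}$ interference as signal and to use the squared dimension-six
amplitude to size the theoretical error. They found that LHC data then leave low
values of $\Lambda$ unconstrained. Keilmann and Shepherd \cite{KS} asked whether
the Tevatron could cover those values, and found that it could not. Their
evidence was a Monte Carlo scan in one coefficient, $\cqq$, at $0.7$ and
$10\,{\rm fb}^{-1}$. They also remarked that attempts to lift the flat directions
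of a linear fit remain exposed to unknown dimension-eight effects.

The subject has advanced considerably since then. Prescriptions for truncation
are compared in \cite{LHCEFT}, and dimension-eight operators are known to weaken
Drell--Yan limits \cite{BMP}. The omitted terms have recently been modelled by
nuisance parameters in the amplitude \cite{Chang} and in the binned rate
\cite{AMS}. Degrande and Maltoni \cite{DM} have fitted ten four-quark operators
at linear order to LHC data on jets and on jets with electroweak bosons. These
works do not determine whether some other combination of operators, or simply
more data, would evade the Tevatron result. Nor do they determine whether a flat
direction can survive the whole series in $1/\Lambda$.

In this article we answer both questions. We first show that the prescription of
\cite{AKS,KS} puts a ceiling on the significance which is independent of
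luminosity, and we compute it for all ten operators at once. The starting point
is the Cauchy--Schwarz bound on an interference term, used in related contexts
in \cite{Fichet,DM}; that precision limits the validity of an EFT analysis was
emphasized in \cite{Contino}. The new ingredient is the sharp constant for
$p\bar p$ collisions. We then construct towers of operators which remove all
nonlinear terms from the rate exactly. The construction rotates the QCD
amplitude in color space, in the spirit of the continuum ambiguity of
phase-shift analysis \cite{BB}. No simulation is used, and all numbers below are
either D0 inputs or evaluations of the displayed formulas.

Section~\ref{sec:smeft} sets up the amplitudes and derives the ceiling.
Section~\ref{sec:tev} gives the Tevatron rates and our assumptions on parton
densities. The bounds and the all-orders construction are in
Section~\ref{sec:results}, and Section~\ref{sec:conc} discusses their scope.

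\section{Dijets in SMEFT}
\label{sec:smeft}

We add to the SM Lagrangian $\sum_k C_kQ_k/\Lambda^2$, with the ten four-quark
operators of \cite{AKS,KS}:
\begin{equation}
\begin{aligned}
Q_{qq}^{(1)}&=(\bar q\gamma_\mu q)^2, &
Q_{qq}^{(3)}&=(\bar q\gamma_\mu\sigma^Iq)^2,\\
Q_{uu}&=(\bar u\gamma_\mu u)^2, &
Q_{dd}&=(\bar d\gamma_\mu d)^2,\\
Q_{\psi\chi}^{(1)}&=(\bar\psi\gamma_\mu\psi)(\bar\chi\gamma^\mu\chi),\quad &
Q_{\psi\chi}^{(8)}&=(\bar\psi\gamma_\mu T^A\psi)(\bar\chi\gamma^\mu T^A\chi),
\end{aligned}
\end{equation}
where $\psi\chi=ud,qu,qd$. Generations are summed within each current, and
$\sigma^I$ are the Pauli matrices. We work with tree-level $2\to2$ scattering,
five massless flavors and a diagonal CKM matrix. As in \cite{KS}, the SM
amplitude is that of QCD.

The color structure connecting two quark lines is a combination of $\one$ and
$T=T^A\otimes T^A$. The operator $P=2T+\frac13$ exchanges the two colors. Color
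sums are given by $\langle X,Y\rangle={\rm tr}\,XY$, with
\begin{equation}\label{eq:color}
\begin{gathered}
\langle\one,\one\rangle=9,\qquad\langle T,T\rangle=2,\qquad
\langle\one,T\rangle=0,\\
\langle\one,P\rangle=3,\qquad\langle T,P\rangle=4,\qquad
\langle T,PT\rangle=-\tfrac23 .
\end{gathered}
\end{equation}
Each amplitude is a spinor factor times a color operator $D(t,u)$. For
$q_iq_j\to q_iq_j$ with $i\ne j$, nine times the averaged squared amplitude is
the sum over chirality assignments of
\begin{equation}\label{eq:rules}
s^2\|D(t,u)\|^2\quad\text{(equal chiralities)},\qquad
u^2\|D(t,u)\|^2\quad\text{(opposite chiralities)}.
\end{equation}
For identical flavor and chirality, $D(t,u)$ is replaced by $D(t,u)+PD(u,t)$. For
identical flavor and opposite chirality, the direct and exchange terms add
incoherently. The process $q_i\bar q_j\to q_i\bar q_j$ follows from
$s\leftrightarrow u$, and $q_i\bar q_i\to q_j\bar q_j$ from a further
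$s\leftrightarrow t$.

Through dimension six,
\begin{equation}
D=g_s^2\left(\frac Tt+\frac{\Gamma}{\mjj^2}\right),\qquad
c_k\equiv\frac{C_k\mjj^2}{g_s^2\Lambda^2},
\end{equation}
with the contact terms $\Gamma$ of Table~\ref{tab:contact}. There we use
$c_L=2(c_{qq}^{(1)}+c_{qq}^{(3)})$ and $c_T=4c_{qq}^{(3)}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}\hline
Quark lines & $\Gamma$\\\hline
Left-handed, equal charges & $c_L\one$\\
Left-handed, unequal charges, different doublets & $(c_L-c_T)\one$\\
Left-handed, the two members of one doublet & $(c_L-c_T)\one+c_TP$\\
Charged current between two doublets (no gluon term) & $c_T\one$\\
$u_Ru_R$ and $d_Rd_R$ & $2c_{uu}\one$ and $2c_{dd}\one$\\
$\psi\chi=ud,\ qu,\ qd$ & $c_{\psi\chi}^{(1)}\one+c_{\psi\chi}^{(8)}T$\\\hline
\end{tabular}
\caption{Dimension-six contact amplitudes.}
\label{tab:contact}
\end{table}

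We write the rate in any region of phase space as
\begin{equation}
\sigma=\underbrace{B}_{\text{QCD}}+\underbrace{2J}_{\text{signal}}
+\underbrace{H}_{\text{dimension six squared}}+\ldots
\end{equation}
In \cite{AKS} the theoretical error is first defined to be $H$. An allowance for
dimension-eight operators then replaces $C_k^2$ by a larger quantity, which in
\cite{KS} is $(C_k^4+g_s^4c_8^2N_8)^{1/2}$, with $c_8=\frac12\sum_k|C_k|$ and
$N_8$ an operator count. We use only that the error is at least $H$, evaluated
at the point in coefficient space being tested.

Suppose that the experimental error in a region is at least $\eps B$, and that
\begin{equation}\label{eq:rho}
J^2\le\rho^2BH .
\end{equation}
The expected significance $Z$ then obeys
\begin{equation}\label{eq:ceiling}
Z^2\le\frac{4J^2}{\eps^2B^2+H^2}\le\frac{4\rho^2BH}{2\eps BH}
=\frac{2\rho^2}{\eps}.
\end{equation}
The cutoff, the size of the coefficients and $N_8$ have all dropped out. If
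$\eps$ is a systematic error, so has the luminosity. A $2\sigma$ exclusion needs
$\eps<\rho^2/2$.

This threshold is exact. Let $\rho^2=J^2/BH$, which is unchanged by an overall
rescaling of the coefficients, and put $h=H/B$. When the errors are $\eps B$ and
$H$, we have $Z^2=4\rho^2h/(\eps^2+h^2)$. Hence $Z>2$ precisely when
\begin{equation}\label{eq:window}
\left|2h-\rho^2\right|<\sqrt{\rho^4-4\eps^2}.
\end{equation}
The dimension-eight allowance becomes negligible at large $C_k$ and fixed
$C_k/\Lambda^2$, so this window is approached in the full prescription too.

The inequality \eqref{eq:rho} behaves well under sums. If
$J_i^2\le\rho_i^2B_iH_i$ and $\lambda_i\ge0$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:sum}
\Big(\sum_i\lambda_iJ_i\Big)^2\le
\Big(\sum_i\lambda_i\rho_i^2B_i\Big)\Big(\sum_i\lambda_iH_i\Big).
\end{equation}
A bound that holds at each partonic phase-space point therefore survives
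convolution with parton densities, cuts and binning. The same inequality applied
to amplitudes shows that $\rho^2\le1$ in every channel.

The ceiling also extends to any weighted sum of bins, with weights $\lambda_i$ of
either sign, when each type of error is added linearly. Put
$X=\sum|\lambda_i|\eps_iB_i$, $Y=\sum|\lambda_i|H_i$ and
$Z_*^2=\max_i2\rho_i^2/\eps_i$. Then
\begin{equation}\label{eq:multi}
\Big|\sum_i2\lambda_iJ_i\Big|\le Z_*\sum_i|\lambda_i|\sqrt{2\eps_iB_iH_i}
\le Z_*\sqrt{2XY}\le Z_*\sqrt{X^2+Y^2}.
\end{equation}
This covers the conservative combination of \cite{KS}, and any linear statistic
required to be valid for arbitrary correlations between bins.

\section{Dijets at Tevatron}
\label{sec:tev}

The measurement recast in \cite{KS} is the D0 cross section in bins of $\mjj$ and
of the larger absolute jet rapidity $\ymax$ \cite{D0}. It has a $6.1\%$
luminosity error, together with other systematic errors dominated by the jet
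energy calibration. We use only the smallest systematic error in each rapidity
range, and we set statistical errors to zero.

The two jets are indistinguishable, so we add the rates related by
$t\leftrightarrow u$, with a factor $\frac12$ for identical final partons. In
units where $s=1$ the result depends on
\begin{equation}
w=tu=\frac1{4\cosh^2\frac{y_1-y_2}2},\qquad
\frac1{4\cosh^2\ymax}\le w\le\frac14 .
\end{equation}
We will need
\begin{equation}
a=t^2+u^2=1-2w,\qquad b=-\frac{u^2}t-\frac{t^2}u=\frac{1-3w}w,\qquad
p=1-3w+w^2,
\end{equation}
and $1/t+1/u=-1/w$. Dropping a common flux factor and $g_s^4/9$, the standard QCD
matrix elements \cite{CKR} give
\begin{equation}\label{eq:B}
\begin{aligned}
w^2B_{q\bar q'}&=8p, &
w^2B_{q\bar q}&=8-\tfrac{32}3w-\tfrac{16}3w^2-32w^3,\\
w^2B_{qq}&=8p-\tfrac83w,\qquad & w^2B_{qg}&=18p+4w+4w^2 .
\end{aligned}
\end{equation}
Here $B_{q\bar q}$ is the sum of $t$-channel exchange, $8p/w^2$, annihilation
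into five flavors, $40a$, their interference, $8b/3$, and annihilation into
gluons, $32a/(3w)-24a$.

We call $u$ or $d$ from the proton, with $\bar u$ or $\bar d$ from the antiproton,
a \emph{valence} initial state. Let $W_u$, $W_d$ and $W_m$ be the parton
luminosities for $u\bar u$, $d\bar d$ and $u\bar d+d\bar u$. With $r_i=d(x_i)/u(x_i)$,
\begin{equation}\label{eq:W}
(W_u,W_m,W_d)\propto(1,\ r_1+r_2,\ r_1r_2).
\end{equation}
Define
\begin{equation}
\begin{gathered}
W_s=W_u+W_d,\qquad m_u=2W_u+W_m,\qquad m_d=2W_d+W_m,\\
n_u=7W_u+2W_d,\qquad n_d=3W_u+8W_d,\qquad n=3W_u+2W_d .
\end{gathered}
\end{equation}
The $m$'s count $t$-channel chirality assignments and the $n$'s count
annihilation channels. For example, $Q_{qu}^{(8)}$ lets a left-handed $u\bar u$
pair produce two right-handed flavors and a right-handed pair produce five
left-handed flavors, which gives the $7$ in $n_u$. Inserting
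Table~\ref{tab:contact} into \eqref{eq:rules} and using \eqref{eq:color}, we
obtain $B=W_sB_{q\bar q}+W_mB_{q\bar q'}$ and
\begin{align}
-J={}&2\Big(\frac{m_u}w-n_ua\Big)c_{qu}^{(8)}
+2\Big(\frac{m_d}w-n_da\Big)c_{qd}^{(8)}+2(W_mb-na)\,c_{ud}^{(8)}\nonumber\\
&+8(b-a)(W_uc_{uu}+W_dc_{dd})+4W_s(b-a)\,c_L+4(W_mb-W_sa)\,c_T,\label{eq:J}\\
H\ge{}&2(2m_u+n_ua)\big(c_{qu}^{(8)}\big)^2+2(2m_d+n_da)\big(c_{qd}^{(8)}\big)^2
+2a(W_m+n)\big(c_{ud}^{(8)}\big)^2\nonumber\\
&+a\big(132W_uc_{uu}^2+168W_dc_{dd}^2\big)
+a\,(c_L,c_T)\,N\,(c_L,c_T)^{\sf T},\label{eq:H}
\end{align}
where
\begin{equation}
N=W_u\begin{pmatrix}60&-24\\-24&30\end{pmatrix}
+W_m\begin{pmatrix}9&-6\\-6&21\end{pmatrix}
+W_d\begin{pmatrix}60&-15\\-15&21\end{pmatrix}.
\end{equation}
To check the first matrix, note that $u\bar u$ annihilation into $u$, $c$, $s$ or
$b$, and $d$ quarks contributes $24c_L^2$, $9c_L^2$, $9(c_L-c_T)^2$ each, and
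$9c_L^2-12c_Lc_T+12c_T^2$ respectively. The three coefficients
$c_{\psi\chi}^{(1)}$ only add squares to $H$, and \eqref{eq:H} is an equality when
they vanish.

All other initial states made of two quarks or antiquarks will be called
\emph{sea} states. Initial states containing a gluon contribute only to $B$. We
denote the valence, sea and gluon fractions of the QCD rate in a bin by $f_v$,
$f_s$ and $f_g$. Instead of choosing a set of parton densities, we use the
following inequalities at the momentum fractions probed:
\begin{itemize}
\item[(A)] $g(x)\ge3\bar q_i(x)$ for each antiquark flavor in the proton;
\item[(B)] $d(x)\le u(x)$;
\item[(C)] $f_g\ge5f_s$.
\end{itemize}
The first two are familiar properties of the proton. The third says roughly that
the gluon density is at least twice that of the whole sea. We have not evaluated
(C) with a fitted set, so we also give the bound which holds without it.

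\section{Results}
\label{sec:results}

We begin with the operator scanned in \cite{KS}.

\medskip\noindent\textbf{Result 1.} \emph{Suppose that only $\cqq$ is nonzero and
that (A) holds. Then $J^2\le BH/30$ in every region of Tevatron phase space, so
that $Z^2\le1/(15\eps)$. The constant is optimal.}
\medskip

Only initial states with a single flavor interfere. For $q_i\bar q_i$ we have
$J=-4(b-a)c_L$ and $H=60ac_L^2$, while $B_{q\bar q}\ge8p/w^2$. Therefore
\begin{equation}
\frac{J^2}{BH}\le\frac{(1-4w+2w^2)^2}{30\,(1-2w)(1-3w+w^2)}\le\frac1{30},
\end{equation}
because $1-4w+2w^2$ is positive on $0\le w\le\frac14$ and no larger than either
factor in the denominator. Equality is approached as $w\to0$.

For $q_iq_i$ and $\bar q_i\bar q_i$ we have $J=-4c_L/w$ and $H=24c_L^2$, so
$30J^2/H=20/w^2$. In a $p\bar p$ collision one of the two partons has density
$\bar q_i$. By (A), replacing it with a gluon gives a channel with at least three
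times the luminosity, and different channels are paired with different gluon
channels. From \eqref{eq:B},
\begin{equation}
w^2(B_{qq}+3B_{qg})=62-\tfrac{530}3w+74w^2>22\qquad(0\le w\le\tfrac14).
\end{equation}
Each such pair thus obeys the same bound, and \eqref{eq:sum} completes the proof.

The smallest error in any D0 bin is $6.6\%\oplus6.1\%\simeq9.0\%$. Hence $Z<0.87$
in every bin at any luminosity. The $\chi^2$ of any set of bins is then below
$0.75$ per bin, so no goodness-of-fit test of the kind used in \cite{KS} can
succeed. A $2\sigma$ result would need $\eps<1/60$. Even shrinking all systematic
errors by $\sqrt{0.7/10}$, as in the optimistic forecast of \cite{KS}, leaves
$Z<1.7$ in each bin.

The same formulas explain why the LHC can do better. For identical quarks at
$90^\circ$ they give $J^2/BH=4/11$, so in that channel an $18\%$ measurement is
already at threshold. For $q\bar q$ at $90^\circ$ the ratio is $1/540$. The $s$-
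and $t$-channel interference terms have opposite signs there, and annihilation
into four other flavors adds error without adding signal.

The benchmark is not representative of the other operators, however. For
$u\bar u$ at $90^\circ$, the operator $Q_{qu}^{(8)}$ gives $J^2/BH=3/40$, about
forty times larger. A conclusion about the whole parameter space therefore needs
a separate argument.

\medskip\noindent\textbf{Result 2.} \emph{Suppose that (B) holds. For arbitrary
values of all ten coefficients, the valence contribution obeys
$J^2\le\rho_v^2(w)BH$, where}
\begin{equation}\label{eq:rhov}
\rho_v^2(w)=\max\left\{0.178,\ 0.242-\frac{0.54\,w}{1+w}\right\}.
\end{equation}
\emph{A bin with $w\ge w_0$ obeys \eqref{eq:rho} with
$\rho^2=\rho_v^2(w_0)f_v+f_s$. If (C) also holds, one may take
$\rho^2=\rho_v^2(w_0)$.}
\medskip

Maximizing $J^2/H$ over the coefficients in \eqref{eq:J} and \eqref{eq:H} is a
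problem in linear algebra which splits into blocks. With $\hat a=wa$ and
$\hat b=wb$, the maximum of $(wJ)^2/H$ is
\begin{equation}\label{eq:R}
\begin{aligned}
R={}&\frac{2(m_u-n_u\hat a)^2}{2m_u+n_ua}+\frac{2(m_d-n_d\hat a)^2}{2m_d+n_da}
+\frac{2(W_m\hat b-n\hat a)^2}{a(W_m+n)}\\
&+\frac{16(\hat b-\hat a)^2}a\left(\frac{W_u}{33}+\frac{W_d}{42}\right)
+\frac{16}a\,j^{\sf T}N^{-1}j,
\end{aligned}
\end{equation}
where $j=\big(W_s(\hat b-\hat a),\ W_m\hat b-W_s\hat a\big)$. The exact optimum at
a given angle and flavor composition is $R/(w^2B)$. We now reduce its bound to
nine evaluations.

For $0\le r_i\le1$, the vector \eqref{eq:W} is a convex combination of $(1,0,0)$,
$(1,1,0)$ and $(1,2,1)$. The weights are $(1-r_1)(1-r_2)$, $r_1+r_2-2r_1r_2$ and
$r_1r_2$. Since $B$, $J$ and $H$ are linear in the $W$'s, \eqref{eq:sum} reduces
the flavor dependence to these three points.

For the angular dependence, use $32w^3\le8w^2$ to replace $w^2B_{q\bar q}$ by the
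smaller quantity $8-\frac{32}3w-\frac{40}3w^2$. Call the resulting lower bound on
$w^2B$ simply $\hat B$. Then $wJ$, $\hat B$ and the right side of \eqref{eq:H} are
polynomials in $w$ of degree at most two. Expand them in the nonnegative basis
\begin{equation}
\lambda_0=(1-4w)^2,\qquad\lambda_1=8w(1-4w),\qquad\lambda_2=16w^2 .
\end{equation}
The coefficient of $\lambda_k$ is obtained by the substitutions
\begin{equation}
\begin{array}{c|cccc}
k&a&\hat a&\hat b&\hat B_k\\\hline
0&1&0&1&8W_s+8W_m\\
1&3/4&1/8&5/8&\frac{20}3W_s+5W_m\\
2&1/2&1/8&1/4&\frac92W_s+\frac52W_m
\end{array}
\end{equation}
The nine values of \eqref{eq:R} are listed in Table~\ref{tab:nine}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|ccccc|c|c|c|}\hline
$(W_u,W_m,W_d)$&$k$&\multicolumn{5}{c|}{The five terms of \eqref{eq:R}}
&$R$&$\hat B_k$&$R/\hat B_k$\\\hline
&0&0.727&0&0&0.485&0.392&1.604&8&0.2005\\
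$(1,0,0)$&1&0.274&0.125&0.125&0.162&0.095&0.780&20/3&0.1170\\
&2&0.338&0.188&0.188&0.015&0.017&0.745&9/2&0.1655\\\hline
&0&1.385&0.400&0.500&0.485&1.100&3.869&16&0.2418\\
$(1,1,0)$&1&0.803&0.184&0.042&0.162&0.367&1.556&35/3&0.1334\\
&2&0.951&0.223&0.016&0.015&0.034&1.239&7&0.1770\\\hline
&0&1.882&1.684&1.143&0.866&2.083&7.658&32&0.2393\\
$(1,2,1)$&1&1.121&0.848&0.149&0.289&0.694&3.100&70/3&0.1329\\
&2&1.323&1.021&0.009&0.027&0.065&2.444&14&0.1746\\\hline
\end{tabular}
\caption{The nine evaluations used to prove Result 2. Each entry is a rational
number, shown rounded.}
\label{tab:nine}
\end{table}

By \eqref{eq:sum}, $J^2/BH$ is at most the mean of $0.242$, $0.134$ and $0.178$
with weights $\lambda_k\hat B_k$. Since $\hat B_1\ge\frac58\hat B_0$, the second
weight is at least a fraction $5w/(1+w)$ of the sum of the first two. The mean of
the first two numbers is therefore at most $0.242-0.54w/(1+w)$, which proves
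\eqref{eq:rhov}.

The statement for a bin follows from \eqref{eq:sum}, using $\rho^2\le1$ for sea
states and $J=0$ for gluon states. Finally, $\rho_v^2>1/6$, so (C) implies
$\rho_v^2f_v+f_s\le\rho_v^2$. This completes the proof. The entries with $k=0$ and
$k=2$ are the exact optima at $w\to0$ and $w=\frac14$, so neither $0.242$ nor
$0.178$ can be lowered by more than $0.001$.

Table~\ref{tab:D0} compares the ceiling with the D0 errors. Under (B) and (C), no
bin reaches $2\sigma$ for any values of the ten coefficients, any cutoff or any
luminosity. By \eqref{eq:multi}, no combination of bins with linearly added errors
does so either. The numbers assume the most favorable flavor composition and no
more gluon dilution than (C) requires, so the actual significances are lower.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\ymax$&$w_0$&$\rho_v^2$&$\eps$ needed for $2\sigma$&Smallest D0 error
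&Ceiling on $Z$\\\hline
0--0.4&0.213&0.178&$<8.9\%$&$6.6\%\oplus6.1\%$&1.99\\
0.4--0.8&0.139&0.178&$<8.9\%$&$7.4\%\oplus6.1\%$&1.93\\
0.8--1.2&0.076&0.204&$<10.2\%$&$9.0\%\oplus6.1\%$&1.94\\
1.2--1.6&0.037&0.223&$<11.2\%$&$9.9\%\oplus6.1\%$&1.96\\
1.6--2.4&0&0.242&$<12.1\%$&$15\%$&1.80\\\hline
\end{tabular}
\caption{Ceilings at infinite luminosity for arbitrary coefficients. The first
four errors are tabulated in \cite{D0}. The last is the lower end of the range
quoted there for the energy calibration in the end calorimeters.}
\label{tab:D0}
\end{table}

This conclusion does depend on the systematic errors staying fixed. At
$\eps=2.4\%$, the smallest error in the optimistic forecast, a narrow central bin
with $u\bar u$ and gluon initial states has maximal significance $2.5\sqrt{f_v}$
for $Q_{qu}^{(8)}$. The window \eqref{eq:window} then opens if $f_v$ exceeds
about $0.64$. The null forecast for $\cqq$ in \cite{KS} therefore does not imply
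one for all operators in that scenario.

So far we have treated $H$ as an error. One might instead keep it as signal, and
use its positivity to obtain limits which improve indefinitely with precision. We
now show that higher-dimensional operators can remove it completely.

\medskip\noindent\textbf{Result 3.} \emph{Let $C_{qq}^{(3)}=0$ and let the other
nine coefficients be arbitrary. There is a tower of local, Hermitian,
flavor-symmetric four-quark operators of dimensions $8,10,\ldots$ for which every
tree-level partonic dijet rate equals $B+2J$ exactly, for each flavor and helicity
separately. The series converges for $\mjj<M_*$, where}
\begin{equation}\label{eq:Mstar}
M_*^2=\frac{g_s^2\Lambda^2}{\max\big\{6|\cqq|,\,6|C_{uu}|,\,6|C_{dd}|,\,
2|C_{ud}^{(8)}|,\,2|C_{qu}^{(8)}|,\,2|C_{qd}^{(8)}|\big\}} .
\end{equation}
\medskip

We use the usual correspondence between contact amplitudes and operators
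\cite{SW,MSX}. A term $t^mu^n\one$ or $t^mu^nT$ in $D$ with a real coefficient is
generated by a Hermitian singlet or octet current-current operator with $2(m+n)$
derivatives. Making the derivatives covariant adds only vertices with extra gauge
bosons. A tree-level $2\to2$ amplitude contains at most one four-quark vertex, and
none if gluons are external.

We take all currents to be weak singlets. The operators then define six
independent functions $D(t,u)$, one for each of $qq$, $uu$, $dd$, $ud$, $qu$ and
$qd$. For each we must find a function analytic apart from the gluon pole, with
expansion
\begin{equation}\label{eq:lead}
D=g_s^2\left(\frac Tt+\alpha\one+\beta T+\mathcal O(t,u)\right).
\end{equation}
For $qq$, $uu$ and $dd$, $\alpha=2C/(g_s^2\Lambda^2)$ and $\beta=0$. For the other
three, $\alpha=C^{(1)}/(g_s^2\Lambda^2)$ and $\beta=C^{(8)}/(g_s^2\Lambda^2)$.

By \eqref{eq:rules} and crossing, all rates are built from $\|D\|^2$ and, for the
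first three functions, from $\langle D(t,u),PD(u,t)\rangle$. We need these to
equal their linear approximations:
\begin{align}
\|D(t,u)\|^2&=\frac{2g_s^4}{t^2}(1+2\beta t),\label{eq:cond1}\\
\langle D(t,u),PD(u,t)\rangle&=\frac{2g_s^4}{tu}
\left[-\frac13+2\alpha(t+u)\right].\label{eq:cond2}
\end{align}
Introduce the rotated color structure
\begin{equation}
E(\eta)=\cos\eta\;T+\frac{\sqrt2}3\sin\eta\;\one .
\end{equation}
Equation \eqref{eq:color} gives
\begin{equation}
\|E(\eta)\|^2=2,\qquad
\langle E(\eta),PE(\eta')\rangle=2\sin\left(\eta+\eta'-\arcsin\tfrac13\right).
\end{equation}
For $ud$, $qu$ and $qd$, only \eqref{eq:cond1} is needed. It is solved by
\begin{equation}\label{eq:sol1}
D=\frac{g_s^2}t\sqrt{1+2\beta t}\;E\!\left(\frac{3\alpha t}{\sqrt2}\right),
\end{equation}
which has the expansion \eqref{eq:lead}. For $qq$, $uu$ and $dd$, take
\begin{equation}\label{eq:sol2}
\begin{gathered}
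D=\frac{g_s^2}tE\big(\eta(t,u)\big),\qquad
\eta(t,u)=\frac{\vartheta(t+u)+\vartheta(t)-\vartheta(u)}2,\\
\vartheta(z)=\arcsin\left(2\alpha z-\tfrac13\right)+\arcsin\tfrac13 .
\end{gathered}
\end{equation}
Condition \eqref{eq:cond1} is automatic, and \eqref{eq:cond2} holds because
$\eta(t,u)+\eta(u,t)=\vartheta(t+u)$. Since $\eta(0,u)=0$, the residue of the
gluon pole is unchanged and the remainder is local. Since
$\vartheta'(0)=3\alpha/\sqrt2$, the dimension-six term is the one in
\eqref{eq:lead}.

The square root is analytic for $|t|<1/(2|\beta|)$, and $\vartheta$ is analytic
for $|z|<1/(3|\alpha|)$. All six functions, less their poles, are thus analytic
for complex $|s|,|t|,|u|<M_*^2$. This domain is mapped into itself by
$(t,u)\to(\lambda t,\lambda u)$ with $|\lambda|\le1$. The expansion by operator
dimension therefore converges throughout it, including all crossed physical
regions with $\mjj<M_*$. This completes the proof.

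For a single coefficient, the term of dimension $6+2k$ scales as
$g_s^2\alpha^{k+1}$ or $g_s^2\beta^{k+1}$. Thus $|\cqq|\le g_s^2/6$ gives a tower
which converges up to the cutoff, with coefficients of order $g_s^2$ or smaller.

The restriction $C_{qq}^{(3)}=0$ cannot be dropped. In any flavor-symmetric tower
the rates for $us\to us$ and $ub\to ub$ agree. The process $us\to dc$ is a dijet
channel, whereas $ub\to dt$ is not. The dijet rates for $us$ and $ub$ therefore
differ by a square proportional to $(C_{qq}^{(3)})^2$ at leading order, while
$B+2J$ is the same for both.

\medskip\noindent\textbf{Result 4.} \emph{A dimension-six point extends to a tower
whose unpolarized tree-level dijet rates equal those of QCD, for all parton
densities and to all orders in $1/\Lambda$, if and only if}
\begin{equation}\label{eq:flat}
\cqq=-C_{uu}=-C_{dd},\qquad
C_{qq}^{(3)}=C_{ud}^{(8)}=C_{qu}^{(8)}=C_{qd}^{(8)}=0,
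\end{equation}
\emph{with $C_{ud}^{(1)}$, $C_{qu}^{(1)}$ and $C_{qd}^{(1)}$ arbitrary. The
equality holds for $\mjj^2<g_s^2\Lambda^2/(6|\cqq|)$, and at all energies if
$\cqq=0$.}
\medskip

On this subspace, singlet contact terms interfere only in channels with a single
flavor, where the left- and right-handed contributions cancel. Hence $J=0$ in
every channel, and Result 3 proves sufficiency.

For necessity, the order $\Lambda^{-2}$ term \eqref{eq:J} must vanish for
$u\bar u$ and for $d\bar d$ separately. The functions $1/w$, $a$ and $b-a$ are
linearly independent. The coefficients of $1/w$ give
$c_{qu}^{(8)}=c_{qd}^{(8)}=0$. Those of $a$ then give
$6c_{ud}^{(8)}+4c_T=4c_{ud}^{(8)}+4c_T=0$, so both vanish. Those of $b-a$ give
$c_L=-2c_{uu}=-2c_{dd}$, which completes \eqref{eq:flat}.

One may object that the towers for large singlet coefficients grow quickly at
complex momenta. The cost of hiding a large coefficient can be found exactly.

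\medskip\noindent\textbf{Result 5.} \emph{Let $D$ be one of the amplitudes $ud$,
$qu$ or $qd$, with $\|D\|^2$ equal to its QCD value for real kinematics. Suppose
that $D-g_s^2T/t$ is analytic for complex $|s|,|t|,|u|<\Lambda^2$, and that
${\rm tr}\,D^\dagger D$ is at most $K$ times its QCD value there. Then}
\begin{equation}\label{eq:schwarz}
|C^{(1)}|\le\frac{2\sqrt2}{3\pi}\,g_s^2\,{\rm arccosh}\,K,
\end{equation}
\emph{and every value in this range is attained.}
\medskip

Write $tD/g_s^2=XT+\frac{\sqrt2}3Y\one$. The identity $X^2+Y^2=1$ continues to the
whole domain, which is convex. Hence $D=g_s^2E(\eta)/t$ with $\eta$ analytic and
$\eta(0,0)=0$. Since $|X|^2+|Y|^2=\cosh(2\,{\rm Im}\,\eta)$, we have
$|{\rm Im}\,\eta|\le\ell$ with $\ell=\frac12{\rm arccosh}\,K$.

On the line $u=-t/2$, $\eta$ maps the disk $|t|<\Lambda^2$ into this strip, with
derivative $3\alpha/\sqrt2$ at the origin. The Schwarz lemma bounds that
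derivative by $4\ell/(\pi\Lambda^2)$, which is \eqref{eq:schwarz}. Equality holds
for
\begin{equation}
\eta=\frac{2\ell}\pi\ln\frac{\Lambda^2+t}{\Lambda^2-t},
\end{equation}
and rescaling $\eta$ gives the other values. For $K=100$, a coefficient as large
as $1.59\,g_s^2$ is invisible at every energy below the cutoff.

Finally, the cancellation need not violate the positivity bounds at dimension
eight \cite{Adams,RR}. On the subspace \eqref{eq:flat}, the dimension-eight terms
of \eqref{eq:sol1} and \eqref{eq:sol2} are respectively
\begin{equation}
-\tfrac94g_s^2\alpha^2\,tT\qquad\text{and}\qquad
-\tfrac94g_s^2\alpha^2\,tT+\tfrac38g_s^2\alpha^2\,s\one .
\end{equation}
Scalar diquarks coupled to all symmetric pairs of one quark field give a positive
multiple of $\one/(M^2-s)$, which supplies the last term. A color-octet vector
coupled to the $q$, $u$ and $d$ currents gives $g_\psi g_\chi T/(t-M^2)$. Such
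vectors supply the $tT$ terms whenever the $3\times3$ matrix with entries
$\alpha_{\psi\chi}^2$ is positive semidefinite. Diagonal dominance guarantees this
if $|C_{\psi\chi}^{(1)}|\le\sqrt2\,|\cqq|$ for $\psi\chi=ud,qu,qd$. On this
four-dimensional cone the dimension-eight coefficients are those of ordinary
tree-level exchange, and so they obey all forward positivity bounds.

\section{Conclusions}
\label{sec:conc}

The insensitivity found in \cite{KS} holds well beyond the case simulated there.
Under the stated inequalities on parton densities, and with the D0 systematic
errors, it covers all ten four-quark operators simultaneously at unlimited
luminosity. We have also found what would have to change. Some signal region must
be measured to better than $1.7\%$ for $\cqq$, and to better than $9$--$12\%$,
depending on rapidity, for even the most favorable combination of operators.

In four directions, which involve six of the ten coefficients, better precision
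does not help either. Throughout the range of convergence, the SMEFT contains
theories with nonzero coefficients whose tree-level dijet rates are exactly those
of QCD. This turns the caution of \cite{KS} about dimension-eight effects into an
all-orders statement. It also shows that the nuisance parameters of \cite{AMS}
should be allowed to cancel the squared term entirely. Multiplying a single
dimension-six amplitude by a function of the Mandelstam variables, as in
\cite{Chang}, cannot produce this cancellation for the operators
$Q_{\psi\chi}^{(1)}$, because the compensating operators are color octets.

Our results are exact only at tree level and with QCD interference. Electroweak
exchange, loops and additional radiation can lift these directions, and processes
with electroweak bosons are already being used to probe further ones \cite{DM}.
The combined-bin ceiling does not cover fits which exploit known correlations
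among systematic errors, or which average them down as if independent. We have
checked positivity only at dimension eight, and we have not shown that the full
towers have ultraviolet completions. Whether such a completion exists is the
natural next question, since a negative answer would identify a physical
assumption that lifts these flat directions.

\end{document}
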